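\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Finite-Time Blow-up for a Class of Boundary Value Problems of the Korteweg-de Vries Equation on a Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Korteweg-de Vries equation on $(0,L)$ with $u(0,t)$, $(u_x-\alpha u)(L,t)$ and $(u_{xx}-\gamma u)(L,t)$ prescribed. This problem is locally well-posed for all real $\alpha,\gamma$, and $\alpha=\gamma=0$ is the problem of Colin and Ghidaglia. We prove that if $\alpha>0$, or if $\alpha=0$ and $\gamma<0$, then for every length and all smooth bounded boundary data an open set of real initial values blows up in finite time. We also find the exact rate and the local profile of a stable blow-up regime. This answers in the negative the question of Capistrano-Filho, Sun and Zhang on global well-posedness under general boundary conditions. For the Colin-Ghidaglia problem itself we show that arbitrarily small constant boundary data admit exponentially growing solutions.
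\end{abstract}

\section{Introduction}

This paper concerns the lifespan of large real solutions of the following initial-boundary value problem (IBVP) for the Korteweg-de Vries (KdV) equation:
\begin{equation}\label{P}
\begin{cases}
u_t+u_x+u_{xxx}+uu_x=0,\qquad u(x,0)=\phi(x),\qquad x\in(0,L),\ t>0,\\
u(0,t)=h_1(t),\quad u_x(L,t)=\alpha u(L,t)+h_2(t),\quad u_{xx}(L,t)=\gamma u(L,t)+h_3(t).
\end{cases}
\end{equation}
Boundary conditions of this form go back to Bubnov \cite{Bub}, who assumed $\gamma>\alpha^2/2$. Colin and Ghidaglia \cite{CG} proposed the case $\alpha=\gamma=0$ as a model of a channel with a wave-maker at one end and a free outlet at the other. What is known can be summarized as follows.

\medskip\noindent{\bf Theorem A} (\cite{KZ,CSZ,KRZ,JRZ}) \emph{For all real $\alpha,\gamma$ the IBVP \eqref{P} is locally well-posed in $L^2(0,L)$. For $\alpha=\gamma=0$ local well-posedness extends to $H^s(0,L)$, $-1<s<0$.}

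\medskip\noindent{\bf Theorem B} (\cite{RUZ}) \emph{For $\alpha=\gamma=0$, small initial and boundary data produce solutions that are global and bounded.}

\medskip
The difficulty with large data is visible in the energy identity for $\vec h=(h_1,h_2,h_3)=0$,
\begin{equation}\label{energy}
\frac{d}{dt}\int_0^Lu^2dx=-u_x(0,t)^2-(1+2\gamma-\alpha^2)\,u(L,t)^2-\frac23u(L,t)^3 .
\end{equation}
A depression at $x=L$ feeds energy into the interval. Two problems have been posed in this connection.

\medskip\noindent{\bf Problems}
\begin{itemize}
\item[(1)] (\cite{CG}; \cite[Question 4.2]{KRZ}) \emph{Are all solutions of \eqref{P} global when $\alpha=\gamma=0$?}
\item[(2)] (the first open problem of the survey \cite{Sur}) \emph{Under the general boundary conditions covered by the local theory of \cite{CSZ}, which include those of \eqref{P}, is the KdV equation globally well-posed, or can a solution blow up in finite time?}
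\end{itemize}
The survey stresses that Problem (2) is open even for $\vec h=0$. We show that blow-up does occur. The coefficients for which we prove it fill a half-plane, and the Colin-Ghidaglia problem lies on the edge of that half-plane.

Throughout the paper $h_1,h_2,h_3$ are smooth and bounded on $[0,\infty)$, and $T^*=T^*(\phi)$ is the lifespan of the $L^2$ solution. If $T^*<\infty$, then $\|u(t)\|_{L^2}\to\infty$ as $t\to T^*$. Constants may depend on $L,\alpha,\gamma$ and $\sup|h_i|$. Our hypothesis on the coefficients is
\begin{equation}\label{B}
\alpha>0,\qquad\text{or}\qquad \alpha=0\ \text{ and }\ \gamma<0 .
\end{equation}
We put $(j,\sigma)=(2,\alpha)$ in the first case and $(j,\sigma)=(1,|\gamma|)$ in the second.

\begin{thm}\label{T1}
Assume \eqref{B}. There are positive constants $M_0,M_1,C$ with the following property. If $M\ge M_1$ and $\phi\in L^2(0,L)$ satisfies
\[
\phi\le -M_0\ \text{ on }(0,L),\qquad \phi\le -M\ \text{ on }(L-M^{-1/2},L),\qquad \|\phi\|_{L^1}\le M^{3/2},
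\]
then $T^*\le CM^{-j/2}$ for $\phi$ and for every initial value in an $L^2$-neighbourhood of $\phi$.
\end{thm}

These neighbourhoods contain functions in $C_c^\infty(0,L)$. So, already for $\vec h=0$, the IBVP \eqref{P} is not globally well-posed in any $H^s(0,L)$ with $s\ge0$. The next theorem describes the singularity on a smaller open set.

\begin{thm}\label{T2}
Assume \eqref{B}. There are $\eps>0$ and $M_1$ such that, if
\begin{equation}\label{ball}
M\ge M_1,\qquad \|\phi+M\|_{L^2(0,L)}\le\eps M^{3/4},
\end{equation}
then $T^*<\infty$ and, for every $R>0$,
\[
\lim_{t\to T^*}\int_0^R\Big|\frac{u(L-\Omega(t)^{-1/2}y,\,t)}{\Omega(t)}+1\Big|^2dy=0,\qquad
\Omega(t)=\begin{cases}\dfrac1{\alpha(T^*-t)}&\text{if }\alpha>0,\\[2ex] \dfrac4{\gamma^2(T^*-t)^2}&\text{if }\alpha=0,\ \gamma<0.\end{cases}
\]
\end{thm}

Under the conditions of Colin and Ghidaglia, initial values of the same kind behave differently.

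\begin{thm}\label{T3}
Let $\alpha=\gamma=0$ and $\delta_0>0$. Suppose either that $0<T<\infty$, or that $T=\infty$ and $\sup h_2<0$. There are $\eps>0$ and $M_1$, depending also on $T,\delta_0,h_2$, such that \eqref{ball} implies $T^*\ge T$ and
\[
\sup_{0\le t<T}\int_0^1\Big|\frac{u(L-\Omega(t)^{-1/2}y,\,t)}{\Omega(t)}+1\Big|^2dy\le\delta_0,\qquad \Omega(t)=M\exp\Big(-\int_0^th_2\Big).
\]
\end{thm}

Some comments on these statements may be useful.
\begin{itemize}
\item[(i)] The coefficients $\alpha$ and $\gamma$ may be arbitrarily small. Then the linear problem is dissipative by \eqref{energy}, and the Robin terms are of lower order in the local theory. Part of Bubnov's range $\gamma>\alpha^2/2$ is covered as well.
\item[(ii)] Testing against a bump function of width $\Omega^{-1/2}$ in Theorem \ref{T2} gives $\|u(t)\|_{H^s}\ge c\,\Omega(t)^{(2s+3)/4}$ for $s\le0$ and $t$ near $T^*$. Thus every $H^s$ norm with $s>-\frac32$ blows up.
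\item[(iii)] Apply Theorem \ref{T3} with $\vec h=(0,-\sigma_0,0)$, where $\sigma_0>0$ is as small as we please. It yields global solutions whose $L^2$ norm grows exponentially. So the boundedness in Theorem B fails for large $\phi$. The uniform $L^2$ bound proposed in \cite{Sur} as a route to global well-posedness is therefore false for the non-homogeneous Colin-Ghidaglia problem.
\item[(iv)] We do not settle Problem (1). Theorem \ref{T1} shows that a positive answer would be destroyed by arbitrarily small changes of the boundary conditions.
\end{itemize}

When $u(0,t)$, $u(L,t)$ and $u_x(L,t)$ are prescribed, the cubic term in \eqref{energy} is known and solutions are global \cite{BSZ,Fam}. In the opposite direction, Pohozaev \cite{Po1,Po2} proved nonexistence of global solutions for certain boundary problems by the test function method. That method uses a fixed monotone weight and needs boundary terms of a favourable sign. For \eqref{P} the weight must vanish at $x=0$, because $u_{xx}(0,t)$ is unknown, and then the quadratic terms in the interior and at $x=L$ have opposite signs. Sakhnovich \cite{Sak} used the evolution of the Weyl function to obtain unbounded solutions on a half-line with $u=u_{xx}=0$ at the boundary. There is also the elementary solution $u=-1+x/(t-T)$. It solves \eqref{P} with $\alpha=1/L$, $\gamma=0$, $\vec h=(-1,1/L,0)$, and it satisfies the nonlocal conditions $u_{xx}(0)=u_{xx}(L)=0$, $Lu_x(L)=u(L)-u(0)$. Such examples are tied to special coefficients and say nothing about nearby initial values.

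Our proofs rest on two ideas.

\smallskip\noindent(1). \emph{A barrier for the Weyl function.} The Lax pair \cite{Lax} gives a classical Riccati equation in time for the Weyl function $m$ (see \cite{EGT,Sak}). We observe that at energy $-k^2$ and at the value $m=\sqrt3\,k$, the principal part of its right-hand side is a perfect square. The lower-order boundary terms then decide the sign, and under \eqref{B} they drive the barrier to infinity in finite time.

\smallskip\noindent(2). \emph{Two coupled weighted estimates.} One is a Kato-type estimate \cite{Kato} near $x=L$, with the rate of the weight matched to the depth of the depression. The other controls the remaining part of the interval through the Miura map \cite{Miura}, in whose variable the nonlinearity has a good sign. Related weights and related uses of the Miura map appear in the stability theory of solitons \cite{PW,MV,BK}. The outcome is that the depth $\Omega$ obeys, to leading order,
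\[
\Omega'=\alpha\Omega^2-\gamma\Omega^{3/2}-h_2\Omega .
\]

Section 2 collects the linear tools. The three theorems are proved in Section 3. Section 4 lists some questions that remain.

\section{Linear Problems}

Integrals without limits are taken in $x$ over $(0,L)$, and $\|\cdot\|$ is the norm of $L^2(0,L)$.

\subsection{The linear evolution and local solutions}

Let $Z_T=C([0,T];L^2)\cap L^2(0,T;H^1)$. We call $\phi$ \emph{regular} if $\phi\in H^3(0,L)$ and $\phi$ satisfies the three boundary conditions of \eqref{P} at $t=0$. Regular data are dense in $L^2(0,L)$. We need the local theory of \cite{KZ,CSZ} in the following form, and we recall its proof.

\begin{prop}\label{local}
Each $\phi\in L^2(0,L)$ generates a unique maximal solution of \eqref{P}, which belongs to $Z_T$ for every $T<T^*(\phi)$.
\begin{itemize}
\item[(a)] If $\phi_i\to\phi$ in $L^2$ and $T<T^*(\phi)$, then $T<T^*(\phi_i)$ for large $i$, and $u_i\to u$ in $Z_T$.
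\item[(b)] If $\phi$ is regular, then $u\in C([0,T^*);H^3)\cap C^1([0,T^*);L^2)$.
\item[(c)] If $T^*<\infty$, then $\|u(t)\|\to\infty$ as $t\to T^*$, and $\int_0^{T^*}|u(L,t)|^3dt=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Let $P$ be the cubic polynomial in $x$ with $P(0)=h_1$, $P(L)=0$, $P_x(L)=h_2$ and $P_{xx}(L)=h_3$. Then $v=u-P$ solves
\[
v_t=Av-vv_x-(Pv)_x+F
\]
with $F$ smooth. Here $Av=-v'''-v'$, defined on the $H^3$ functions that satisfy the homogeneous boundary conditions. For such functions
\[
2\int(1+x)\,v\,Av\le-3\|v'\|^2+\|v\|^2+Cv(L)^2\le-\|v'\|^2+C\|v\|^2 .
\]
So $A-C$ is dissipative in an equivalent norm and, for large $C$, injective. It is then onto, being a third order differential operator with three boundary conditions. Hence $A$ generates a semigroup, and the same inequality bounds the solution of $v_t=Av+g$ in $Z_T$ by $C(\|v(0)\|+\|g\|_{L^1(0,T;L^2)})$. We also have
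\[
\|(vw)_x\|_{L^1(0,T;L^2)}\le C(T^{1/4}+T^{1/2})\|v\|_{Z_T}\|w\|_{Z_T}.
\]
The contraction principle now gives existence, uniqueness, (a), and the first half of (c).

For regular data, run the contraction in the space of $v$ with $v,v_t\in Z_T$. The function $v_t$ solves a linear equation with coefficients in $Z_T$. It therefore stays in $Z_T$ for all $T<T^*$, and the equation gives (b).

Finally, multiplication by $v$ yields $\frac d{dt}\|v\|^2\le C(1+\|v\|^2+|u(L,t)|^3)$ on bounded time intervals. The integrated form extends to $L^2$ data by (a), since the trace at $L$ maps $Z_T$ continuously into $L^4(0,T)$. This completes (c).
\end{proof}

\subsection{The Schr\"odinger equation attached to a solution}

Set
\[
q=-\frac{u+1}6,\qquad a(t)=q(L,t),\qquad g_1=-\frac{1+h_1}6,\quad g_2=\frac{\alpha-h_2}6,\quad g_3=\frac{\gamma-h_3}6 .
\]
Then \eqref{P} becomes
\begin{equation}\label{Q}
q_t+q_{xxx}-6qq_x=0,\qquad q(0,t)=g_1,\quad q_x(L,t)=\alpha a+g_2,\quad q_{xx}(L,t)=\gamma a+g_3 .
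\end{equation}
Fix a constant $\Lambda\ge1$ such that
\begin{equation}\label{Lam}
2g_1(t)+4\Lambda\ge1\qquad\text{for all }t\ge0 .
\end{equation}
In the rest of this section $\phi$ is regular.

\begin{lem}\label{lax}
Let $y_{xx}=(q-\lambda)y$, where the Cauchy data of $y$ at $x=0$ are $C^1$ in $t$. Then $\tilde y=y_t-(2q+4\lambda)y_x+q_xy$ solves the same equation. Thus $W=y\tilde y_x-y_x\tilde y$ does not depend on $x$. Where $y\ne0$, the function $r=y_x/y$ satisfies
\begin{equation}\label{ric0}
r_t=(2q+4\lambda)(q-\lambda-r^2)+2q_xr-q_{xx}+W/y^2 .
\end{equation}
\end{lem}

\begin{proof}
Direct differentiation gives $\tilde y_{xx}-(q-\lambda)\tilde y=(q_t+q_{xxx}-6qq_x)y=0$. Identity \eqref{ric0} is $(\tilde y/y)_x=W/y^2$, combined with $r_x=q-\lambda-r^2$.
\end{proof}

Let $y(x,t;\lambda)$ be the solution with $y(0)=0$ and $y_x(0)=1$. Call $\lambda$ \emph{admissible} at time $t$ if $y>0$ on $(0,L]$. This means that $\lambda$ lies below the Dirichlet spectrum of $-\partial_x^2+q(\cdot,t)$. For such $\lambda$ the Weyl function is
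\begin{equation}\label{var}
m(t;\lambda)=\frac{y_x(L)}{y(L)}=\min\Big\{\int v'^2+(q-\lambda)v^2:\ v\in H^1(0,L),\ v(0)=0,\ v(L)=1\Big\},
\end{equation}
and it decreases in $\lambda$. Evaluation at $x=0$ gives $W=2g_1+4\lambda$, so
\begin{equation}\label{ric}
m_t=(2a+4\lambda)(a-\lambda-m^2)+2(\alpha a+g_2)m-(\gamma a+g_3)+\frac{2g_1+4\lambda}{y(L,t;\lambda)^2}.
\end{equation}

\begin{lem}\label{miura}
Suppose that $q(\cdot,0)=r_0'+r_0^2+\Lambda$ with $r_0\in C^1[0,L]$. Then $r_0$ extends to a function $r(x,t)$ on $[0,L]\times[0,t_1)$, for some maximal $t_1\le T^*$, such that
\begin{equation}\label{gard}
q=r_x+r^2+\Lambda,\qquad r_t=(2q+4\Lambda)r_x+2q_xr-q_{xx}=6(r^2+\Lambda)r_x-r_{xxx}.
\end{equation}
If $t_1<T^*$, then $r(L,t)$ is unbounded as $t\to t_1$.
\end{lem}

\begin{proof}
Let $\psi$ solve $\psi_{xx}=(q-\Lambda)\psi$, with $\psi(x,0)=\exp\int_0^xr_0$. Choose its Cauchy data at $x=0$ by solving the linear system of ordinary differential equations $\tilde\psi(0,t)=\tilde\psi_x(0,t)=0$. By Lemma \ref{lax}, $\tilde\psi\equiv0$. Hence $r=\psi_x/\psi$ satisfies \eqref{gard} as long as $\psi>0$ on $[0,L]$.

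Let $t_1<T^*$ be the first time at which $\psi$ has a zero. An interior zero would be a double zero, which is impossible because $\psi(\cdot,t_1)\not\equiv0$. A zero at $x=0$ would give $\psi_t(0,t_1)=(2g_1+4\Lambda)\psi_x(0,t_1)>0$, which contradicts $\psi(0,t)>0$ for $t<t_1$. So $\psi(L,t_1)=0\ne\psi_x(L,t_1)$, and $r(L,t)$ is unbounded.
\end{proof}

\section{Nonlinear Problem}

\subsection{Blow-up}

\noindent{\bf Proof of Theorem \ref{T1}.}
Take $M_0=6\Lambda+1$ and $k_0=\sqrt M/12$, with $M$ large. Then $q(\cdot,0)\ge\Lambda$ on $(0,L)$, and $q(\cdot,0)+k_0^2\ge M/6$ on $(L-M^{-1/2},L)$. By \eqref{var},
\[
m(0;-k_0^2)\ge\sqrt{M/6}\,\tanh(1/\sqrt6)>0.15\sqrt M>\sqrt3\,k_0 .
\]
Consequently, at $t=0$,
\begin{equation}\label{open}
\Lambda\text{ is admissible},\qquad m(0;\Lambda)>0,\qquad m(0;-k_0^2)>\sqrt3\,k_0,\qquad \|q(\cdot,0)\|_{L^1}<(12k_0)^3 .
\end{equation}
These conditions are open in $L^2$, and we use nothing else about $\phi$. By Proposition \ref{local}(a) it suffices to treat regular data satisfying \eqref{open}.

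\medskip\noindent\emph{Step 1: $\Lambda$ stays admissible.}
Write $m_0=m(t;\Lambda)$ and
\[
\mu(t)=(1+m_0^4)^{-1}y(L,t;\Lambda)^{-2}.
\]
Minimize the right-hand side of \eqref{ric} over $a\in\mathbb R$ and use \eqref{Lam}. While $\Lambda$ is admissible, this gives
\[
\frac d{dt}\int_0^{m_0}\frac{ds}{1+s^4}\ge-C+\mu .
\]
Since $y$ has no double zeros, admissibility can be lost only through $y(L)\to0$, and then $m_0\to-\infty$. So there is $t_0>0$, independent of $M$ and $\phi$, such that for $t<\min(t_0,T^*)$
\begin{equation}\label{s1}
\Lambda\text{ is admissible},\qquad m_0(t)\ge-1,\qquad \int_0^t\mu\,dt\le C .
\end{equation}

\noindent\emph{Step 2: the moving energy level.}
Define $k(t)$ by
\begin{equation}\label{kode}
\sqrt3\,k'=\tfrac12(a-2k^2)^2+\sigma k^{j+1},\qquad k(0)=k_0 .
\end{equation}
Let $[0,t_2)$ be the largest subinterval of $[0,T^*)$ on which $k$ is finite. Then $t_2\le\sqrt3/(j\sigma k_0^j)<t_0$. We shall prove that $t_2=T^*$, which gives the theorem. From now on $t<t_2$.

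By \eqref{kode}, $a^2\le2(a-2k^2)^2+8k^4\le Ck^2k'$, so $\int_0^ta^2dt\le Ck^3$. Moreover
\[
\frac d{dt}\int x^2q=3L^2a^2-L^2q_{xx}(L)+2Lq_x(L)-2(a-g_1)-6\int xq^2\le C(1+a^2).
\]
Hence $\int x^2q\le Ck^3$. Let $r=y_x/y$ at $\lambda=\Lambda$. Since $q=r_x+r^2+\Lambda$, and $xr\to1$ as $x\to0$,
\[
\int x^2r^2=\int x^2(q-\Lambda)-L^2m_0+2\int xr .
\]
Together with \eqref{s1} this yields
\begin{equation}\label{s2}
\int x^2r^2\le Ck^3 .
\end{equation}

\noindent\emph{Step 3: the left end has little influence.}
We claim that
\begin{equation}\label{s3}
X:=\log\frac{y(L,t;-k^2)}{y(L,t;\Lambda)}\ge\frac{k^{1/2}}C .
\end{equation}
Let $d$ be the value of $y_x/y$ at $\lambda=-k^2$ minus its value $r$ at $\lambda=\Lambda$. By Sturm comparison $d>0$ on $(0,L]$. Also $X=\int d$ and
\[
d_x=k^2+\Lambda-2rd-d^2 .
\]
Fix a nonzero $\zeta\in C_c^\infty(L/2,L)$ with $0\le\zeta\le1$. Multiplying by $\zeta^2/d$ we get
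\[
(k^2+\Lambda)\int\frac{\zeta^2}d=-2\int\zeta\zeta'\log d+\int\zeta^2(2r+d).
\]
Since $|\log d|\le d^{1/2}+d^{-1/2}$, we have $2|\zeta\zeta'\log d|\le2\zeta'^2+\zeta^2(d+1/d)$. Using $\Lambda\ge1$ and \eqref{s2}, we obtain
\[
k^2\int\frac{\zeta^2}d\le Ck^{3/2}+2X .
\]
On the other hand $(\int\zeta^2)^2\le X\int\zeta^2/d$. Therefore $k^2\le CX(k^{3/2}+X)$, and \eqref{s3} follows.

\medskip\noindent\emph{Step 4: the barrier.}
Let $\theta(t)=-k_0^{-1}\int_0^t\mu\,dt$, so that $-C/k_0\le\theta\le0$. We claim that
\begin{equation}\label{s4}
m(t;-k(t)^2)>\sqrt3\,k(t)+\theta(t).
\end{equation}
This holds at $t=0$. Suppose it fails, and consider the first time of equality. We estimate the terms of \eqref{ric} at $\lambda=-k^2$, writing $m=\sqrt3k+\theta$ and $b=a-2k^2$. First,
\[
(2a-4k^2)(a+k^2-m^2)=2b(b+3k^2-m^2)\ge\tfrac32b^2-Ck^2\theta^2 .
\]
Second,
\begin{align*}
2(\alpha a+g_2)m-(\gamma a+g_3)&\ge(2\alpha m-\gamma)(2k^2+b)-Ck\\
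&\ge2k^2(2\alpha m-\gamma)-\tfrac12b^2-\tfrac12(2\alpha m-\gamma)^2-Ck .
\end{align*}
If $\alpha>0$, the sum of these two bounds is $b^2+4\sqrt3\alpha k^3+O(k^2)$. If $\alpha=0$, it is $b^2+2|\gamma|k^2+O(k+k^2/k_0^2)$. In both cases it is at least $b^2+\frac32\sigma k^{j+1}$ when $k_0$ is large.

Third, $-1\le m_0\le m\le2k$, so \eqref{s3} gives
\[
\frac{|2g_1-4k^2|}{y(L,t;-k^2)^2}\le Ck^2e^{-2X}(1+m_0^4)\mu\le Ck^6e^{-k^{1/2}/C}\mu\le\frac\mu{k_0}.
\]
Altogether $m_t>\sqrt3k'+\theta'$. Since $k'>0$ and $m$ decreases in $\lambda$, the total derivative of $m(t;-k(t)^2)$ is at least $m_t$. This is impossible at a first time of equality, so \eqref{s4} holds.

\medskip\noindent\emph{Step 5: conclusion.}
The choice $v=\sinh(kx)/\sinh(kL)$ in \eqref{var} gives $m(t;-k^2)\le k\coth(kL)+\|q\|_{L^1}$. By \eqref{s4},
\[
\|q(\cdot,t)\|_{L^1}\ge(\sqrt3-1)k(t)-1 .
\]
So $k$ cannot become infinite before $T^*$. Hence $T^*=t_2\le CM^{-j/2}$. \hfill$\Box$

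\subsection{The depth of the depression}

In this subsection $\alpha$ and $\gamma$ are arbitrary. Put $\xi=x/L$. For a large parameter $\beta$, whose square will measure the depth, let
\[
c=\frac{\beta^2}6,\qquad n=\beta L,\qquad p=q-c,\qquad b=a-c,\qquad B=\frac b{\beta^2},
\]
\[
I=\beta^{-1}\int\xi^np,\qquad V=\beta^{-3}\int\xi^np^2,
\]
\[
f=\frac{\beta(\alpha c+g_2)-(\gamma c+g_3)}{\beta^4},\qquad \eta=\frac{|\alpha|}\beta+\frac{|\gamma|}{\beta^2}+\frac1{\beta^3}.
\]
Then $|f|\le C\eta$ and $\eta\le C/\beta$. Also $I^2\le V$, because $\int\xi^n\le1/\beta$. We define $\beta(t)$ by the ordinary differential equation
\begin{equation}\label{bode}
c'=\beta^5(f+I),\qquad\beta(0)=\sqrt{M-1}.
\end{equation}
With this choice $p(\cdot,0)=-(\phi+M)/6$.

Let $\tau=\int_0^t\beta^3dt$, and let a dot denote $d/d\tau$. Set
\[
\nu=\dot\beta/\beta=3(f+I),\qquad \beta_*(t)=\max_{[0,t]}\beta .
\]
Given $K\ge2$, let $[0,T_K)$ be the largest subinterval of $[0,T^*)$ on which $\beta$ is defined and $\beta>\beta_*/K$. In this subsection constants may also depend on $K$.

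\begin{prop}\label{law}
There are positive constants $\eps_0,M_1,\kappa,C$ such that the following holds if $\eps\le\eps_0$ and $\phi$ satisfies \eqref{ball}. Put $e(t)=\eps\exp(-\kappa\tau(t))+1/\beta(t)$. Then for $0\le t\le t'<T_K$,
\begin{equation}\label{Vb}
V(t)\le Ce(t)^2,
\end{equation}
\begin{equation}\label{LAW}
\Big|\log\frac{\beta(t')^2}{\beta(t)^2}-\int_t^{t'}(\alpha\beta^2-\gamma\beta-h_2)\,ds\Big|\le Ce(t)+C\int_t^{t'}\Big(|\alpha|\beta+|\gamma|+\frac1\beta\Big)ds .
\end{equation}
If $T_K<\infty$ and $\beta$ is bounded on $[0,T_K)$, then $T_K<T^*$ and $\beta(T_K)=\beta_*(T_K)/K$.
\end{prop}

\begin{proof}
Until Step 6 we assume that $\phi$ is regular.

\medskip\noindent\emph{Step 1: the Miura variable.}
Let $\rho=\sqrt{c-\Lambda}$, so that $\beta/4\le\rho\le\beta/2$. At $t=0$ we solve $z_x+2\rho z+z^2=p$ with $z(0)=0$, that is,
\[
z(x)=\int_0^xe^{-2\rho(x-s)}(p-z^2)(s)\,ds .
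\]
Since $\|p\|\le\eps\beta^{3/2}$, for small $\eps$ there is a solution on $[0,L]$ with $\|z\|_{L^\infty}\le C\eps\beta$ and $\|z\|\le C\eps\beta^{1/2}$. Apply Lemma \ref{miura} to $r_0=\rho+z$, and put $z=r-\rho(t)$ at later times. Then
\begin{equation}\label{z}
p=z_x+2\rho z+z^2,\qquad z_t+z_{xxx}-6(c+2\rho z+z^2)z_x=-\rho',\qquad|\rho'|\le C|\nu|\beta^4 .
\end{equation}

Let $\omega=\beta_*/(10K)$ and $\ell=\omega L$. These functions are locally Lipschitz and nondecreasing, and $\beta/(10K)\le\omega\le\beta/10$. In particular $\ell\le n/10$, and $\ell$ is large when $M$ is large. Define
\[
U=\frac{z(L,t)}\beta,\qquad S=\beta^{-1}\int\xi^\ell z^2,
\]
\[
E=\beta^{-3}\int\xi^\ell(z_x^2+\beta^2z^2+z^4),\qquad D=\beta^{-5}\int\xi^{n-1}p_x^2,\qquad \Sigma=V+D+E .
\]
At $t=0$ we have $V+S+U^2\le C\eps^2$. We work on the time interval on which
\begin{equation}\label{boot}
V+S+U^2\le\delta^2,\qquad1/\beta\le\delta .
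\end{equation}
Here $\delta\le\frac14$ will be chosen later, and the constants below do not depend on it. On this interval $r$ exists, by Lemma \ref{miura}, and $\eta+|\nu|\le C\delta$.

We record some elementary bounds. From the definitions, \eqref{z} and \eqref{Q},
\begin{equation}\label{el}
S\le E,\qquad\int\xi^\ell p^2\le C\beta^3E,\qquad \beta^{-3}|q_x(L)|+\beta^{-4}|q_{xx}(L)|\le C\eta(1+|B|).
\end{equation}
On $(L-1/\beta,L)$ we have $\xi^n\ge\frac14$. The trace inequality on that interval gives $B^2\le C(V+\sqrt{VD})$. Hence
\begin{equation}\label{tr}
B^2\le C(V+D),\qquad|B|^3\le CV^{1/2}(V+D).
\end{equation}
Next,
\[
\beta\int\xi^n(p-b)^2\le\int(\xi^n)_x(p-b)^2=-2\int\xi^n(p-b)p_x ,
\]
so $\beta^{-3}\int\xi^n(p-b)^2\le4D$. Replacing $b$ by the weighted mean of $p$ can only decrease the left-hand side. Since $\int\xi^n=L/(n+1)$, it follows that
\begin{equation}\label{poin}
V\le4D+2I^2 .
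\end{equation}

\noindent\emph{Step 2: estimates for $S$ and $U$.}
Let $\Psi=\xi^\ell$ and $G=6cz^2+8\rho z^3+3z^4$. From \eqref{z},
\begin{align*}
\frac d{dt}\int\Psi z^2={}&\int\Psi_tz^2-2\rho'\int\Psi z-\int\Psi_x(3z_x^2+G)+\int\Psi_{xxx}z^2\\
&+\big[z_x^2-2zz_{xx}+G+2\Psi_xzz_x-\Psi_{xx}z^2\big]_{x=L}.
\end{align*}
Here $\Psi_t\le0$ and $\Psi_x=\omega\xi^{\ell-1}\ge\omega\Psi$. Since $\rho^2\le c$, we have $8\rho|z|^3\le\frac{11}2cz^2+\frac{32}{11}z^4$. Therefore, whatever the size of $z$,
\[
G\ge\tfrac1{12}(\beta^2z^2+z^4).
\]

For $\xi\ge\frac12$ we have $\Psi_{xxx}\le4\omega^2\Psi_x\le\frac1{25}\beta^2\Psi_x$. For $\xi<\frac12$ we have
\[
\Psi_{xxx}z^2\le\omega^3\xi^{\ell-3}z^2\le\tfrac1{25}\Psi_xz^4+C\omega^5\xi^{\ell-5}.
\]
The integral of the last term over $\{\xi<\frac12\}$ is at most $C\omega^52^{-\ell}\le C\beta^4\eta^2$.

At $x=L$ we use $z_x=b-2\rho z-z^2$ and $z_{xx}=q_x-2rz_x$. With \eqref{el}, they show that the boundary term is at most $C\beta^4(U^2+B^2+\eta^2)$. Finally $|\rho'\int\Psi z|\le C\beta^4|\nu|S^{1/2}$. Dividing by $\beta^4$, we obtain
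\[
\dot S\le-\frac E{240K}+C|\nu|S^{1/2}+C(U^2+B^2+\eta^2).
\]
Since $S\le E$ and $\nu^2\le C(\eta^2+V)$, this and \eqref{tr} give
\begin{equation}\label{S}
\dot S\le-\frac E{480K}+C(U^2+V+D+\eta^2).
\end{equation}

Now evaluate the first form of $r_t$ in \eqref{gard} at $x=L$:
\[
\dot U=\Big(\frac13+2B+\frac{4\Lambda}{\beta^2}\Big)\Big(B-\frac{2\rho}\beta U-U^2\Big)+O\big(\eta+|B|+|\nu|\big).
\]
As $|U|\le\frac14$ and $2\rho/\beta+U\ge\frac14$, we get
\[
(U^2)^{\displaystyle\cdot}\le-\tfrac16U^2+C|U|\,(|B|+B^2+\eta+|\nu|).
\]
Thus
\begin{equation}\label{U}
(U^2)^{\displaystyle\cdot}\le-\tfrac1{12}U^2+C(V+D+\eta^2).
\end{equation}

\noindent\emph{Step 3: the estimate for $V$.}
Let $\Phi=\xi^n$ and $\mathcal R=\Phi_t+\Phi_{xxx}-\beta^2\Phi_x$. We have
\[
|\Phi_{xxx}-\beta^2\Phi_x|\le\beta^3\xi^{n-3}(1-\xi^2+3/n),\qquad \Phi_t=\nu\beta^3n\,\xi^n\log\xi .
\]
It follows that
\begin{equation}\label{R}
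|\mathcal R|\le C\beta^3(|\nu|+\beta^{-1})\,\xi^{n/2}.
\end{equation}
The function $p$ solves $p_t+p_{xxx}-\beta^2p_x-6pp_x=-c'$. Also $\Phi_x=\beta\xi^{n-1}$ and $\Phi_{xx}(L)=\beta^2-\beta/L$. Hence
\begin{align*}
\frac d{dt}\int\Phi p^2={}&\int\mathcal Rp^2-2c'\int\Phi p-3\beta\int\xi^{n-1}p_x^2-4\beta\int\xi^{n-1}p^3\\
&+\big[q_x^2-2bq_{xx}+2\beta bq_x\big]_{x=L}+\frac\beta Lb^2+4b^3 .
\end{align*}
The two boundary terms of size $\beta^2b^2$ have cancelled. This is the reason for the relation $\beta^2=6c$.

Divide by $\beta^6$. By \eqref{el} and \eqref{R}, the first term contributes at most $C\delta E$. By \eqref{poin}, the second and third contribute
\[
-2(f+I)I-3D\le-I^2-3D+C\eta^2\le-\tfrac12V-D+C\eta^2 .
\]
By \eqref{el} and \eqref{tr}, the boundary terms contribute at most $\frac14(V+D)+C\delta\Sigma+C\eta^2$.

For the cubic term we use $p\ge z_x+2\rho z$, which gives $-p^3\le-p^2(z_x+2\rho z)$. An integration by parts yields
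\[
-\beta\int\xi^{n-1}p^3\le\beta^6|U|B^2+C\beta\int\xi^{n-2}|z|\,|p|\,\big(\beta|p|+\xi|p_x|\big).
\]
Because $n$ is large and $\ell\le n/10$, \eqref{el} implies
\[
\sup_x\ \xi^{n-1-\ell}p^2\le\beta\int\xi^{n-2-\ell}p^2+2\int\xi^{n-1-\ell}|pp_x|\le C\beta^4\Sigma .
\]
Therefore
\begin{align*}
\beta\int\xi^{n-2}|z||p|\big(\beta|p|+\xi|p_x|\big)
&\le\beta\,\|\xi^{\ell/2}z\|\,\big(\beta\|\xi^{\ell/2}p\|+\|\xi^{(n-1)/2}p_x\|\big)\,\|\xi^{(n-1-\ell)/2}p\|_{L^\infty}\\
&\le C\beta^6S^{1/2}\Sigma .
\end{align*}
The factor $\beta^{-3}$ in $V$ produces the further term $-3\nu V$, which is at most $C\delta\Sigma$. Collecting terms,
\begin{equation}\label{V}
\dot V\le-\tfrac14(V+D)+C\delta\Sigma+C\eta^2 .
\end{equation}

\noindent\emph{Step 4: closing the estimates.}
Let $N=V+\vartheta_1U^2+\vartheta_2S$. Choose $\vartheta_1$ small, then $\vartheta_2$ small relative to $\vartheta_1$, and then $\delta$ small. By \eqref{S}, \eqref{U} and \eqref{V}, there is $\kappa>0$ such that, almost everywhere,
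\begin{equation}\label{N}
\dot N\le-3\kappa(N+\Sigma)+C\eta^2 .
\end{equation}
Decreasing $\delta$, we may assume $|\nu|\le\kappa/3$. Then $|\dot\eta|\le\kappa\eta$, and comparison in \eqref{N} gives
\begin{equation}\label{N2}
N\le C\big(\eps^2e^{-2\kappa\tau}+\eta^2\big).
\end{equation}
On $[0,T_K)$ we have $\beta\ge\sqrt{M-1}/K$. So for small $\eps_0$ and large $M_1$, \eqref{N2} improves \eqref{boot}. By continuity and Lemma \ref{miura}, all these estimates hold on the whole of $[0,T_K)$. This proves \eqref{Vb}.

Integrate \eqref{N} over a $\tau$-interval $J=[s,s']$ of length at most one. On such an interval $\beta$ and $\eta$ vary by bounded factors, so
\begin{equation}\label{loc}
\int_J\Sigma\,d\tau\le C\big(\eps^2e^{-2\kappa s}+\eta(s)^2\big).
\end{equation}
By \eqref{tr}, it follows that
\begin{equation}\label{B3}
\int_0^{\tau}|B|^3d\tau\le C(1+\tau).
\end{equation}

\noindent\emph{Step 5: the evolution of $\beta$.}
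The equation for $p$ also gives
\[
\frac d{dt}\int\Phi p=\int\mathcal Rp-c'\int\Phi-3\beta\int\xi^{n-1}p^2+\big[\beta q_x-q_{xx}\big]_{x=L}+\frac\beta Lb+3b^2 .
\]
Here
\[
c'\int\Phi=\beta^4(f+I)\frac n{n+1},\qquad \big[\beta q_x-q_{xx}\big]_{x=L}=\beta^4\big(f+O(\eta|B|)\big),\qquad \int\xi^{n/2}|p|\le C\beta E^{1/2}.
\]
Using \eqref{el}, \eqref{tr}, \eqref{R} and $|\nu|\le C(\beta^{-1}+V^{1/2})$, we find
\[
\dot I=-I+Q,\qquad|Q|\le C\big(\Sigma+\beta^{-1}\Sigma^{1/2}+\beta^{-1}\eta\big).
\]
By \eqref{loc} and the Cauchy-Schwarz inequality,
\[
\int_J|Q|\,d\tau\le C\big(\eps e^{-\kappa s}+\eta(s)/\beta(s)\big).
\]
Cover $[\tau(t),\tau(t')]$ by consecutive intervals $J$, all of length one except possibly the last. Since $|I|\le V^{1/2}$ and $e(t')\le Ke(t)$, we obtain
\[
\Big|\int_{\tau(t)}^{\tau(t')}I\,d\tau\Big|\le Ce(t)+C\int_{\tau(t)}^{\tau(t')}\frac\eta\beta\,d\tau .
\]
Now
\[
(\log\beta^2)^{\displaystyle\cdot}=6(f+I),\qquad 6f\beta^3=\alpha\beta^2-\gamma\beta-h_2+\alpha-\frac{6g_3}\beta,\qquad \eta\beta^2=|\alpha|\beta+|\gamma|+\frac1\beta .
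\]
Since $d\tau=\beta^3dt$, this proves \eqref{LAW}.

\medskip\noindent\emph{Step 6: general data and continuation.}
Equation \eqref{bode} does not involve $K$, and its right-hand side depends continuously on $u\in C([0,T];L^2)$. Approximate $\phi$ by regular data, and apply Steps 1 to 5 with $2K$ and $2\eps$ in place of $K$ and $\eps$. By Proposition \ref{local}(a), the estimates \eqref{Vb}, \eqref{LAW} and \eqref{B3} pass to the limit on compact subintervals of $[0,T_K)$.

If $T_K<\infty$ and $\beta$ is bounded, then \eqref{B3} gives $\int_0^{T_K}|a|^3dt<\infty$. So $T_K<T^*$ by Proposition \ref{local}(c). The solution of \eqref{bode} then continues past $T_K$, and maximality forces $\beta(T_K)=\beta_*(T_K)/K$.
\end{proof}

Since $u=-\beta^2-1-6p$, estimate \eqref{Vb} implies that for each fixed $R$, once $\beta\ge2R/L$,
\begin{equation}\label{prof}
\int_0^R\big|\beta^{-2}u(L-y/\beta,t)+1\big|^2dy\le C_R\,e(t)^2 .
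\end{equation}

\noindent{\bf Proof of Theorem \ref{T2}.}
Take $K=2$ and put $Y(t)=\int_0^t\sigma\beta^jds$. Under \eqref{B}, the integrand on the left of \eqref{LAW} is $\sigma\beta^j(1+O(1/\beta))$. The integrand on the right is $O(\beta^{j-1})$. Hence, uniformly for $t\le t'<T_K$,
\begin{equation}\label{Y}
2\log\frac{\beta(t')}{\beta(t)}=\big(1+O(e(t))\big)\big(Y(t')-Y(t)\big)+O(e(t)).
\end{equation}
For small $\eps$ and large $M$ this gives $\beta\ge\frac23\beta_*$. It also gives $Y'\ge\frac12\sigma\beta(0)^je^{jY/4}$, so $T_K<\infty$.

By the last assertion of Proposition \ref{law}, $\beta$ is unbounded. Thus $\beta\to\infty$ as $t\to T_K$, and $Y\to\infty$ by \eqref{Y}. Since $Y\le C\tau$, we have $e(t)\to0$. By \eqref{prof}, $\|u(t)\|^2\ge\beta^3/C\to\infty$ as $t\to T_K$, so $T_K=T^*$. Finally, \eqref{Y} yields
\[
T^*-t=\int_{Y(t)}^\infty\frac{dY}{\sigma\beta^j}=\big(1+O(e(t))\big)\frac2{j\sigma\beta(t)^j}.
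\]
This says that $\beta(t)^2/\Omega(t)\to1$, and the theorem follows from \eqref{prof}. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
For $\alpha=\gamma=0$, \eqref{LAW} reads
\begin{equation}\label{CGlaw}
\Big|\log\frac{\beta(t')^2}{\beta(t)^2}+\int_t^{t'}h_2\,ds\Big|\le Ce(t)+C\int_t^{t'}\frac{ds}\beta .
\end{equation}

If $T<\infty$, take $K=2\exp\int_0^T|h_2|$. On $[0,\min(T,T_K))$ the right-hand side of \eqref{CGlaw} is at most $C(\eps+(1+T)M^{-1/2})$.

If $T=\infty$ and $h_2\le-\sigma_0<0$, take $K=2$. For large $M$, \eqref{CGlaw} gives
\[
2\log\frac{\beta(t')}{\beta(t)}\ge\frac{\sigma_0}2(t'-t)-Ce(t).
\]
Hence $\int_0^{T_K}\beta^{-1}ds\le CM^{-1/2}$, and the right-hand side of \eqref{CGlaw} is at most $C(\eps+M^{-1/2})$.

In both cases, for small $\eps$ and large $M$, the function $\beta$ is bounded on bounded subintervals of $[0,\min(T,T_K))$ and satisfies $\beta\ge\frac32\beta_*/K$ there. By Proposition \ref{law}, $T^*\ge T_K\ge T$. Moreover $\beta^2=\Omega\,(1+O(\eps+M^{-1/2}))$ on $[0,T)$. The theorem now follows from \eqref{prof} with $R=2$. \hfill$\Box$

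\section{Concluding remarks}

The terms $\alpha u(L,t)$ and $\gamma u(L,t)$ play no role in the local theory of \eqref{P}, but they decide the fate of a deep depression at the free end. Under \eqref{B} the depression becomes infinitely deep in finite time. For $\alpha=\gamma=0$ its depth changes, to leading order, only through $h_2$. For all other coefficients \eqref{LAW} shows that it initially becomes shallower.

Our initial values all have the property that $-\partial_x^2+q$ has no Dirichlet spectrum below $\Lambda$. In other words, they carry no solitary waves. For $\lambda<-g_1/2$ the last term of \eqref{ric} is negative, so the left end pushes negative eigenvalues further down. This suggests that a solitary wave can be amplified at $x=0$ and then sent to $x=L$. We have not been able to control this interaction, and the following question, which contains Problem (1), stays open.

\medskip\noindent{\bf Question 4.1:} \emph{Are all solutions of \eqref{P} global when \eqref{B} fails?}

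\medskip
Theorem \ref{T1} needs no closeness to a constant state, whereas Theorem \ref{T2} does.

\medskip\noindent{\bf Question 4.2:} \emph{Does every solution in Theorem \ref{T1} blow up at the rate found in Theorem \ref{T2}?}

\medskip
Finally, the Dirichlet condition at $x=0$ entered our estimates near $x=L$ only through the sign in \eqref{Lam} and the bound on $g_1$. This information is not available when $u_{xx}(0,t)$ is prescribed instead.

\medskip\noindent{\bf Question 4.3:} \emph{Which of the remaining boundary conditions in \cite{CSZ} admit open sets of initial values that blow up?}

\begin{thebibliography}{99}\small

\bibitem{BSZ} J. L. Bona, S. M. Sun and B.-Y. Zhang, A nonhomogeneous boundary-value problem for the Korteweg-de Vries equation posed on a finite domain, \emph{Comm. Partial Differential Equations} 28 (2003), 1391--1436.

\bibitem{Bub} B. A. Bubnov, Generalized boundary value problems for the Korteweg-de Vries equation in bounded domain, \emph{Differential Equations} 15 (1979), 17--21.

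\bibitem{BK} T. Buckmaster and H. Koch, The Korteweg-de Vries equation at $H^{-1}$ regularity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 1071--1098.

\bibitem{CSZ} R. A. Capistrano-Filho, S. M. Sun and B.-Y. Zhang, General boundary value problems of the Korteweg-de Vries equation on a bounded domain, \emph{Math. Control Relat. Fields} 8 (2018), 583--605; arXiv:1703.08154.

\bibitem{Sur} R. A. Capistrano-Filho, S. M. Sun and B.-Y. Zhang, Initial boundary value problem for Korteweg-de Vries equation: a review and open problems, \emph{S\~ao Paulo J. Math. Sci.} 13 (2019), 402--417; arXiv:1810.02698.

\bibitem{CG} T. Colin and J.-M. Ghidaglia, An initial-boundary value problem for the Korteweg-de Vries equation posed on a finite interval, \emph{Adv. Differential Equations} 6 (2001), 1463--1492.

\bibitem{EGT} I. Egorova, K. Grunert and G. Teschl, On the Cauchy problem for the Korteweg-de Vries equation with steplike finite-gap initial data I, \emph{Nonlinearity} 22 (2009), 1431--1457.

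\bibitem{Fam} A. V. Faminskii, Global well-posedness of two initial-boundary-value problems for the Korteweg-de Vries equation, \emph{Differential Integral Equations} 20 (2007), 601--642.

\bibitem{JRZ} C. Jia, I. Rivas and B.-Y. Zhang, Lower regularity solutions of a class of non-homogeneous boundary value problems of the Korteweg-de Vries equation on a finite domain, \emph{Adv. Differential Equations} 19 (2014), 559--584.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, \emph{Adv. Math. Suppl. Stud.} 8 (1983), 93--128.

\bibitem{KRZ} E. Kramer, I. Rivas and B.-Y. Zhang, Well-posedness of a class of non-homogeneous boundary value problems of the Korteweg-de Vries equation on a finite domain, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 358--384; arXiv:1012.1057.

\bibitem{KZ} E. Kramer and B.-Y. Zhang, Nonhomogeneous boundary value problems for the Korteweg-de Vries equation on a bounded domain, \emph{J. Syst. Sci. Complex.} 23 (2010), 499--526.

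\bibitem{Lax} P. D. Lax, Integrals of nonlinear equations of evolution and solitary waves, \emph{Comm. Pure Appl. Math.} 21 (1968), 467--490.

\bibitem{MV} F. Merle and L. Vega, $L^2$ stability of solitons for KdV equation, \emph{Int. Math. Res. Not.} (2003), 735--753.

\bibitem{Miura} R. M. Miura, Korteweg-de Vries equation and generalizations I, \emph{J. Math. Phys.} 9 (1968), 1202--1204.

\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, \emph{Comm. Math. Phys.} 164 (1994), 305--349.

\bibitem{Po1} S. I. Pohozaev, Weighted identities for the solutions of generalized Korteweg-de Vries equations, \emph{Math. Notes} 89 (2011), 382--396.

\bibitem{Po2} S. I. Pohozaev, On the absence of global solutions of the Korteweg-de Vries equation, \emph{J. Math. Sci.} 190 (2013), 147--156.

\bibitem{RUZ} I. Rivas, M. Usman and B.-Y. Zhang, Global well-posedness and asymptotic behavior of a class of initial-boundary-value problem of the Korteweg-de Vries equation on a finite domain, \emph{Math. Control Relat. Fields} 1 (2011), 61--81; arXiv:1010.4658.

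\bibitem{Sak} A. Sakhnovich, KdV equation in the quarter-plane: evolution of the Weyl functions and unbounded solutions, \emph{Math. Model. Nat. Phenom.} 7 (2012), no. 2, 131--145; arXiv:1107.1982.

\end{thebibliography}
\end{document}
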